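# Binary black hole mergers in $f(R)$ theory at arbitrarily small coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a black hole binary inside a shell of scalar field indicate that LIGO can distinguish $f(R)=R+a_2R^2$ from general relativity when $a_2\gtrsim10^{11}\,\mathrm{m}^2$. We study this system analytically for small $a_2$, keeping the energy density $\rho$ of the shell fixed. We construct an expansion to all orders in $\sqrt{a_2}$ and prove that it approximates an exact solution of the nonlinear field equations. No symmetry or weak-field assumption is used. We find that the effect of the shell does not switch off as $a_2\to0$. The spacetime converges to a binary surrounded by self-gravitating dust, and the waveform converges at the rate $O(a_2)$. In the Einstein frame, $f(R)$ theory differs from a free scalar field of the same mass at exactly the order $a_2$, through a pressure $-16\pi a_2\rho^2$. The results hold on every compact region of the dust spacetime before caustics form.

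## I. Introduction

Black hole mergers test general relativity (GR) in the strong-field regime. One of the simplest alternatives to GR is the quadratic theory $f(R)=R+a_2R^2$. It contains a scalar degree of freedom, the scalaron, of mass $(6a_2)^{-1/2}$ [2].

Cao, Galaviz and Li [1] simulated an equal-mass binary of total mass $M$ inside a scalaron shell. For $M=100M_\odot$, they concluded that the waveform separates the theory from GR when $a_2\gtrsim10^{11}\,\mathrm{m}^2$, which is of order $M^2$. They also found differences from a free massless scalar field.

The relevant couplings are now much smaller. Neutron star inspirals give $a_2\lesssim6\times10^6\,\mathrm{m}^2$ [3], and laboratory bounds are stronger still [4]. Binaries in massive scalar clouds have been simulated and searched for [5–8], and Ref. [8] varies the scalar mass at fixed energy density. However, a simulation must resolve the scalar oscillation, so it cannot reach the limit $a_2\to0$.

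LeFloch and Ma [9] proved that $f(R)$ theory converges to GR in this limit, globally in time. Their data are close to Minkowski space and are prepared so that the scalaron energy disappears. Without such preparation one expects the oscillating field to behave as dust. This expectation is standard in cosmology [10, 11], and it is a theorem for homogeneous spacetimes [12]. Salvi proved related limits for Klein–Gordon fields without gravity [13]. For the Einstein–Klein–Gordon (EKG) system, Huneau and Luk list the large-mass limit as an open problem [14, Problem 8.15]. We know of no earlier proof of the dust limit without symmetry.

In this work we prove that limit for single-stream data of arbitrary size, including binary black hole data. The consequences are as follows.

1. For all sufficiently small $a_2$, the $f(R)$ spacetime differs from the vacuum binary by an amount that does not tend to zero. Its waveform equals that of GR with dust up to $O(a_2)$.
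2. The exterior waveform also equals that of a free field of the same mass up to $O(a_2)$. We compute the pressure that separates the two models at this order.
3. Inside the shell, the physical Ricci scalar oscillates with amplitude $4\sqrt{\pi\rho/a_2}$. This distinguishes $f(R)$ theory from both other models for every small $a_2$.

Section II collects the field equations, and Sec. III constructs the initial data. Sections IV A and IV B develop the method. The theorems are in Sec. IV C, and Sec. V discusses their scope.

### A. Notation and units

We set $G=c=1$ and use the signature $(-,+,+,+)$. The Einstein-frame metric is $g$ and the physical (Jordan-frame) metric is $g^J$. We define

$$\epsilon:=\sqrt{6a_2},\qquad \kappa:=4\sqrt{\pi/3}.$$

The dust metric is $g_0$, and $\nabla$ is its connection. Tensor norms use a fixed Riemannian metric. The symbol $\|\cdot\|$ denotes the $L^2$ norm on a time slice, and $\|\tau\|_j:=\sum_{i\le j}\|\nabla^i\tau\|$ includes time derivatives. Constants $C$, and those implied by $O(\cdot)$, are independent of $\epsilon$.

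## II. Mathematical background

With $f'=e^{\kappa\phi}$ and $g=f'g^J$, the vacuum $f(R)$ equations are equivalent to the EKG system [1, 2]

$$R_{ab}[g]=8\pi\left(\partial_a\phi\,\partial_b\phi+Vg_{ab}\right),\qquad \Box_g\phi=V'(\phi).\tag{1}$$

Here $V=(R^Jf'-f)/(16\pi f'^2)$, and $R^J$ is the Ricci scalar of $g^J$. For the quadratic theory,

$$V=\epsilon^{-2}U(\phi),\qquad U=\frac{(1-e^{-\kappa\phi})^2}{2\kappa^2},\qquad R^J=\frac{e^{\kappa\phi}-1}{2a_2}.\tag{2}$$

(The potential printed in [1] is twice this one, which amounts to rescaling $a_2$.) Our arguments apply to any smooth $U$ with $U(0)=0$ and

$$U'(\phi)=\phi+c_2\phi^2+c_3\phi^3+O(\phi^4).\tag{3}$$

The quadratic theory has $c_2=-3\kappa/2$ and $c_3=7\kappa^2/6$. The free massive field has $U=\phi^2/2$.

The limit system is GR coupled to irrotational dust of density $\rho=B^2/2$ and velocity $u_a=-\partial_a\theta_0$:

$$
\begin{gathered}
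R_{ab}[g_0]=4\pi B^2\left(u_au_b+\tfrac12g_{0ab}\right),\\
\nabla^a\theta_0\nabla_a\theta_0=-1,\qquad 2\nabla^a\theta_0\nabla_aB+B\,\Box_{g_0}\theta_0=0.
\end{gathered}\tag{4}
$$

### A. Reduced equations

We use the wave gauge relative to $g_0$, namely

$$W^c:=g^{ab}\left(\Gamma^c_{ab}[g]-\Gamma^c_{ab}[g_0]\right)=0.$$

The Ricci tensor is $R_{ab}[g]=\mathcal R_{ab}[g]+\nabla^g_{(a}W_{b)}$, where [15]

$$\mathcal R_{ab}[g]=-\tfrac12g^{cd}\nabla_c\nabla_dg_{ab}+Q_{ab}(x,g,\nabla g)$$

and $Q$ is smooth. The reduced equations are

$$\mathcal R_{ab}[g]=8\pi\left(\partial_a\phi\,\partial_b\phi+Vg_{ab}\right)+F_{ab},\qquad g^{ab}\nabla_a\nabla_b\phi=V'(\phi).\tag{5}$$

The fixed tensor $F$ is a device for localizing the problem. It will vanish in the physical region.

Where $F=0$, Eq. (5) gives $\nabla_g^aT_{ab}=-(W^c\partial_c\phi)\,\partial_b\phi$ for the scalar stress tensor $T_{ab}$. The Bianchi identity then gives a homogeneous linear wave equation for $W$. If $W=0$ initially and the constraints hold, its first derivatives also vanish initially. Hence $W=0$, and (1) holds, throughout the domain of dependence.

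## III. Initial data

### A. Shell data

Let $\Sigma_0$ be the initial slice, with unit normal $n$, and put $\Pi:=n^a\partial_a\phi$. Let $B$ be a smooth real function supported in a compact set $S\subset\Sigma_0$. We consider two types of scalar data:

$$
\begin{aligned}
&\text{Type I:}&&\phi=0,\quad \Pi=B;\\
&\text{Type II:}&&\Pi=0,\quad V(\phi)=\tfrac12B^2,\quad \phi=\epsilon B-\tfrac13c_2\epsilon^2B^2+O(\epsilon^3).
\end{aligned}\tag{6}
$$

Type II is a shell at rest, as in [1]. For the quadratic theory it reads $1-e^{-\kappa\phi}=\kappa\epsilon B$. Data of Type I were used in [6]. In both cases the momentum density vanishes. The energy density is $\rho$ for Type I and $\rho+O(\epsilon^2)$ for Type II.

By *shell data* we mean (6) together with a solution $(\gamma^\epsilon,K^\epsilon)$ of the constraints that is smooth in $\epsilon\ge0$ and equals $(\gamma^0,K^0)+O(\epsilon^2)$. The limit $(\gamma^0,K^0,\rho)$ is then a data set for dust at rest. Every smooth dust data set of this form, of any size, gives Type I shell data with $(\gamma^\epsilon,K^\epsilon)=(\gamma^0,K^0)$.

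The profile of [1] carries a factor $a_2^2/(a_2^2+1)$, in units with $M=1$. Its energy therefore vanishes like $a_2^3$ as $a_2\to0$, and GR is recovered in that family because the shell is removed. The data (6) keep the shell.

### B. Puncture method

Take $\gamma_{ij}=\psi^4\delta_{ij}$ and $K_{ij}=\psi^{-2}\hat A_{ij}$, with the Bowen–York tensor $\hat A_{ij}$ and $\psi=1+\sum_nm_n/(2r_n)+v$ [16]. The momentum constraint is satisfied. For both types, the Hamiltonian constraint is

$$-\Delta v=\tfrac18|\hat A|^2\psi^{-7}+2\pi\rho\psi^5+\pi\psi|\partial\phi|^2,\qquad v\to0\ \text{ at infinity}.\tag{7}$$

**Lemma 1.** *Fix the puncture parameters. Let $B=\lambda B_1$, where $B_1\not\equiv0$ is smooth and has compact support away from the punctures. For every sufficiently small $\lambda\neq0$, Eq. (7) yields shell data of both types. As $\epsilon\to0$, their ADM mass exceeds that of the vacuum binary by an amount that tends to a number $\delta M>0$.*

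*Proof.* For $\lambda=0$ there is a solution $v_{\rm vac}\ge0$ [16]. For $v$ near $v_{\rm vac}$, the right side of (7) and its derivatives in $(v,\lambda,\epsilon)$ are bounded by $C(1+r)^{-4}$.

Apply $(-\Delta)^{-1}$ and regard (7) as an equation for a continuous function vanishing at infinity. Its linearization at $v_{\rm vac}$ is $1+(-\Delta)^{-1}q$, with $q=\frac78|\hat A|^2\psi^{-8}\ge0$. This is a compact perturbation of the identity, and it is injective by the maximum principle.

The implicit function theorem therefore gives a solution that is smooth in $(\lambda,\epsilon)$. Elliptic regularity makes it smooth away from the punctures. The parameter $\epsilon$ enters only through $|\partial\phi|^2=O(\epsilon^2)$, so these are shell data.

The ADM mass is $\sum_nm_n$ plus $1/2\pi$ times the integral of the right side of (7), so it is continuous in $\epsilon$. At $\epsilon=0$, the difference $y=v-v_{\rm vac}$ solves

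$$(-\Delta+\hat q)y=2\pi\rho\psi^5,\qquad 0\le\hat q\le C(1+r)^{-4}.$$

Let $w$ solve $(-\Delta+\hat q)w=0$ with $w\to1$ at infinity. The maximum principle gives $w>0$. Since $y\sim\delta M/(2r)$, Green's identity gives $\delta M=\int w\rho\psi^5\,d^3x>0$. ∎

Small $\lambda$ is needed only for this particular construction of data.

## IV. Evolution of binary black holes in $f(R)$ theory

### A. Dust spacetime setup

A *regular dust development* of $(\gamma^0,K^0,\rho)$ is a smooth globally hyperbolic spacetime $(\mathcal M,g_0)$ with Cauchy surface $\Sigma_0$ that induces these data and has the following properties.

- The geodesics that leave $S$ normally to $\Sigma_0$ sweep out a tube $\mathcal T$.
- A smooth function $\theta_0$, zero on $\Sigma_0$ and increasing to the future, is defined near $\mathcal T$. In particular, the dust has no caustics.
- Equations (4) hold, with $B$ supported in $\mathcal T$.

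Local existence of such developments is classical [17]. We assume nothing about the strength of the gravitational field.

Fix a compact set $\mathcal K\subset J^+(\Sigma_0)$. There is a smooth time function $t$ whose level sets are spacelike Cauchy surfaces, with $\Sigma_0=\{t=0\}$ [18]. Extend $u$ from a neighborhood of $\mathcal T$ to a unit timelike field on $\mathcal M$. Its flow lines identify $J^+(\Sigma_0)$ with $[0,\infty)\times\Sigma_0$, so that $u$ is proportional to $\partial_t$.

The set $J^-(\mathcal K)\cap J^+(\Sigma_0)$ is compact. It therefore lies in $[0,T)\times\operatorname{int}\Omega$ for some $T$ and some compact smooth domain $\Omega$ whose interior contains $S$. Embed $\Omega$ in a closed manifold $\Sigma$, for instance its double.

Extend $g_0$ from $[0,T]\times\Omega$ to the slab $\mathcal N=[0,T]\times\Sigma$, keeping the slices spacelike and $\partial_t$ timelike. To do so, extend the 3-metric and the shift, and then extend the lapse so that it exceeds the length of the shift. On $\mathcal N$ we set

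$$u=\partial_t/|\partial_t|,\qquad F_{ab}:=R_{ab}[g_0]-8\pi\rho\left(u_au_b+\tfrac12g_{0ab}\right).$$

Then $F=0$ on $[0,T]\times\Omega$.

For the Cauchy data of (5) on $\Omega$ we take the shell data, with the lapse and shift of $g_0$. The time derivatives of the lapse and shift are fixed by $W=0$. Outside $\Omega$ we use a cutoff to join these data to those of $g_0$. The resulting data for $(g,\partial_tg)$ are smooth in $\epsilon$ and differ from those of $g_0$ by $O(\epsilon^2)$.

### B. Analytical method

There are two obstacles. The dust equations appear to lose a derivative. In addition, a metric perturbation enters the scalar equation with a coefficient $1/\epsilon$, so the usual energy estimate is not uniform.

We use a two-scale expansion, as for high-frequency gravitational waves [19, 20], and treat the phase as an unknown, as Grenier did for the Schrödinger equation [21]. The first obstacle is removed by an elliptic estimate of the kind used for dust in [22] and for eikonal functions in [23]. The second is removed by a change of variables in the spirit of Alinhac's good unknown [24].

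#### 1. An estimate for the phase

**Lemma 2.** *Let $g$ be a smooth metric on $\mathcal N$, uniformly close to $g_0$, and put $\Box=g^{ab}\nabla_a\nabla_b$. If $u(\tau)=q$ and $\tau=0$ at $t=0$, then*

$$\|\tau\|_2(t)\le C\sup_{t'\le t}\|q\|_1+C\int_0^t\|\Box q\|\,dt'.\tag{8}$$

*The constant depends on $g$ only through a $C^1$ bound. For $g=g_0$, the estimate also holds with $L^2(\Sigma)$ replaced by any $H^m(\Sigma)$.*

*Proof.* Since $\partial_t\tau=|\partial_t|\,q$, the first term on the right bounds $\|\tau\|_1$. It also bounds every second derivative of $\tau$ that contains $\partial_t$.

The spatial block $g^{ij}$ is uniformly positive definite, because a covector that annihilates the timelike vector $\partial_t$ is spacelike. The elliptic estimate on $\Sigma$ requires only Lipschitz coefficients, and it gives

$$\|\tau\|_2\le C\|\Box\tau\|+C\sup_{t'\le t}\|q\|_1.$$

Next, $u(\Box\tau)=\Box q+[u,\Box]\tau$. The commutator is of second order, and its coefficients involve at most one derivative of $g$. At $t=0$ we have $\|\Box\tau\|\le C\|q\|_1$. Integrating along $u$ and applying Gronwall's inequality proves (8). For $g=g_0$ the coefficients are smooth, and each step holds in $H^m$. ∎

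#### 2. Expansion to all orders

Put $\delta=-\pi/2$ for Type I and $\delta=0$ for Type II. We look for a solution of the form

$$
\begin{gathered}
g=\bar g(x)+\epsilon^2H(x,s),\qquad \phi=\epsilon\Phi(x,s),\qquad s=\theta(x)/\epsilon+\delta,\\
\Phi=X+\epsilon\Lambda(x,s),\qquad X=\operatorname{Re}\left(A(x)e^{is}\right).
\end{gathered}\tag{9}
$$

Here $\bar g,\theta,A,H,\Lambda$ are formal power series in $\epsilon$, with coefficients $\bar g_n,\theta_n$, and so on. The coefficients of $H$ and $\Lambda$ are trigonometric polynomials in $s$. We require that $H$ has zero mean and that $\Lambda$ has no harmonic $e^{\pm is}$. The phase $\theta$ is needed only near $\mathcal T$, and it vanishes at $t=0$. We write $\theta_a=\partial_a\theta$ and $\langle\cdot\rangle$ for the mean over $s$.

**Lemma 3.** *There are series with smooth coefficients such that (9) solves (5) to all orders, identically in $s$, and attains the Cauchy data to all orders. The series $A,H,\Lambda$ are supported in $\mathcal T$. Moreover, $\bar g=g_0+O(\epsilon^2)$, $\theta=\theta_0+O(\epsilon^2)$, and*

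$$\Phi_0=B\cos s,\qquad H_0=2\pi\rho\,(2u\otimes u-g_0)\cos2s,\qquad \Lambda_0=\tfrac16c_2B^2(\cos2s-3).\tag{10}$$

*Proof.* On functions of $(x,s)$, the derivative $\nabla_a$ becomes $\nabla_a+\epsilon^{-1}\theta_a\partial_s$. Multiplied by $\epsilon$, the scalar equation reads

$$g^{ab}\left[\theta_a\theta_b\Phi_{ss}+\epsilon\left(2\theta_a\partial_b\Phi_s+\Phi_s\nabla_a\theta_b\right)+\epsilon^2\nabla_a\nabla_b\Phi\right]=\Phi+\epsilon c_2\Phi^2+\epsilon^2c_3\Phi^3+\cdots.\tag{11}$$

We impose the eikonal equation for $\bar g$. We split the metric equation into its mean and oscillating parts, and (11) into its first harmonic and the remainder. This gives

$$\bar g^{ab}\theta_a\theta_b=-1,\tag{12a}$$

$$\mathcal R_{ab}[\bar g]-4\pi|A|^2\left(\theta_a\theta_b+\tfrac12\bar g_{ab}\right)-F_{ab}=\epsilon r_1,\tag{12b}$$

$$\bar g^{ab}\left(2\theta_a\partial_bA+A\nabla_a\theta_b\right)=\epsilon r_2,\tag{12c}$$

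$$\partial_s^2H_{ab}=16\pi\left(\theta_a\theta_bX_s^2+\tfrac12X^2\bar g_{ab}\right)^{\rm osc}+\epsilon r_3,\tag{12d}$$

$$\Lambda_{ss}+\Lambda=-c_2X^2+\epsilon r_4.\tag{12e}$$

The $r_i$ are power series in $\epsilon$ whose coefficients are differential expressions in the unknowns. They are supported where $A$, $H$ or $\Lambda$ is. Because of the factor $\epsilon$, their contribution at order $n$ involves only coefficients of lower order.

*Order zero.* Equations (12a–c) are solved by $(g_0,\theta_0,B)$, by (4) and the definition of $F$. Equations (12d,e) then give (10).

*Order $n\ge1$.* For $(h,\tau,b)=(\bar g_n,\theta_n,A_n)$, Eqs. (12a–c) take the form

$$
\begin{aligned}
\Box_{g_0}h&=L_1(h,\nabla h,\nabla\tau,b)+f_1,\\
u(\tau)&=-\tfrac12h(u,u)+f_2,\\
u(b)&=L_2(b,h,\nabla\tau,\Box_{g_0}\tau)+f_3.
\end{aligned}\tag{13}
$$

The $L_i$ are pointwise real-linear maps with smooth coefficients, and the $f_i$ are known. Terms that are defined only near $\mathcal T$ are multiplied by a fixed time-independent cutoff, equal to one near $\mathcal T$. The system is then defined on all of $\mathcal N$.

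The data are determined as follows. At $t=0$ we have $s=\delta$ and $\tau=0$. The values of $g$ and $\partial_tg$ fix $h$ and $\partial_th$ in terms of lower orders, and (12a) then fixes $\partial_t\tau$. The value of $\phi$ fixes $\operatorname{Re}(be^{i\delta})$. Since $\partial_t\theta_0\ne0$, the value of $\partial_t\phi=\theta_t\Phi_s+\epsilon\partial_t\Phi$ fixes $\operatorname{Im}(be^{i\delta})$.

We solve (13) by iteration. Given $(\tau,b)$, solve the first equation for $h$, then the second for a new $\tau$, and then the third for a new $b$. For the difference of two successive iterates, put

$$y(t)=\sup_{t'\le t}\left(\|\nabla\tau\|_{H^m}+\|b\|_{H^m}\right).$$

The energy estimate for the wave equation gives

$$\|h\|_{H^m}+\|\nabla h\|_{H^m}\le C\int_0^ty\,dt',\qquad \|\Box_{g_0}h\|_{H^m}\le Cy(t).$$

By Lemma 2, the new $\tau$ and its first two derivatives are bounded in $H^m$ by $C\int_0^ty\,dt'$. The transport equation gives the same bound for the new $b$.

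After $j$ steps the differences are thus $O((CT)^j/j!)$. The iteration converges in every $H^m$, and the equations give smoothness in time. The same estimate proves uniqueness.

The data for $b$ are supported in $S$, and its sources are supported in $\mathcal T$. Hence $b$ is supported in $\mathcal T$. Finally, (12d,e) determine $H_n$ and $\Lambda_n$, because $\partial_s^2$ and $\partial_s^2+1$ are invertible on the allowed harmonics.

*Vanishing of the first correction.* At leading order, $r_1$ is the mean of terms of five kinds: terms linear in $H_0$, and multiples of

$$\Phi_0\Lambda_0,\qquad \Phi_{0,s}\Lambda_{0,s},\qquad \Phi_{0,s}\partial_a\Phi_0,\qquad \Phi_0^3.$$

All of these have zero mean.

The terms of (11) that contribute to $r_2$ at leading order are multiples of $\nabla\nabla\Phi_0$, $H_0\Phi_{0,ss}$, $\Phi_0\Lambda_0$ and $\Phi_0^3$. They are even in $s$. The transport term in (11) is $\operatorname{Re}(ie^{is}\cdot)$ applied to the left side of (12c). Therefore $r_2$ is imaginary at leading order.

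It follows that $(\bar g_1,\theta_1,\operatorname{Re}A_1)$ solves (13) with no sources. Its data also vanish:

- The metric data have no term of order $\epsilon$, and $H_{0,s}=0$ at $s=\delta$. Hence $\bar g_1=\partial_t\bar g_1=0$ at $t=0$.
- For Type II, Eq. (6) gives $\operatorname{Re}A_1=-\frac13c_2B^2-\Lambda_0|_{s=0}=0$.
- For Type I, we have $B=\Pi=n(\theta)\Phi_s+\epsilon\,n(\Phi)$ with $n(\theta)=1+O(\epsilon^2)$. Both $\Lambda_{0,s}$ and $n(\Phi_0)$ vanish at $s=-\pi/2$, so again $\operatorname{Re}A_1=0$.

Uniqueness gives $\bar g_1=0$ and $\theta_1=0$. ∎

#### 3. Stability of the expansion

Fix $N\ge2$. Truncate the series so that the residual of (5), as a function of $(x,s)$, is $O(\epsilon^N)$ with all its derivatives. We require the same of the error in the Cauchy data. Call the result $(g_*,\phi_*)$, and put $\Box_*=g_*^{ab}\nabla_a\nabla_b$. By Lemma 3,

$$\nabla^j(g_*-g_0)=O(\epsilon^{2-j}),\qquad \nabla^j\phi_*=O(\epsilon^{1-j}),\qquad \nabla_a\nabla_b\phi_*=\epsilon^{-1}u_au_b\Phi_{ss}+O(1).\tag{14}$$

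Also, $V'(\phi_*)=O(\epsilon^{-1})$ and $V''(\phi_*)=\epsilon^{-2}+O(\epsilon^{-1})$. The linearization $\mathcal L=(\mathcal L_1,\mathcal L_2)$ of (5) at $(g_*,\phi_*)$ therefore has the form

$$
\begin{aligned}
\mathcal L_1(h,\chi)&=-\tfrac12\Box_*h+O\!\left(|h|+|\nabla h|+|\nabla\chi|+\epsilon^{-1}|\chi|\right),\\
\mathcal L_2(h,\chi)&=\Box_*\chi-\epsilon^{-2}\chi-\epsilon^{-1}\Phi_{ss}\,h(u,u)+O\!\left(|h|+\epsilon^{-1}|\chi|\right).
\end{aligned}\tag{15}
$$

The natural energy is

$$E[h,\chi]=\|h\|_1+\|\nabla\chi\|+\epsilon^{-1}\|\chi\|.$$

It controls every lower-order term in (15) except $\epsilon^{-1}\Phi_{ss}h(u,u)$. That term represents a shift of the scalaron phase, and we now subtract the shift.

**Lemma 4.** *If $(h,\chi)$ is smooth and $\mathcal L(h,\chi)=f$ on $[0,t]\times\Sigma$, with $t\le T$, then*

$$\|h\|(t)\le C\left(E[h,\chi](0)+\int_0^t\|f\|\,dt'\right).$$

*Proof.* Define

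$$(Y,Z):=\epsilon^{-1}\partial_s(g_*,\phi_*)=(\epsilon H_s,\Phi_s).$$

The equations have no explicit dependence on $s$. Differentiating the residual in $s$ therefore gives $\mathcal L(Y,Z)=O(\epsilon^{N-1})$. We also have

$$Y=O(\epsilon),\qquad \nabla Y=O(1),\qquad Z=O(1),\qquad \nabla_aZ=-\epsilon^{-1}u_a\Phi_{ss}+O(1).$$

Write $(h,\chi)=(k,\eta)+\tau\,(Y,Z)$, where

$$u(\tau)=-\tfrac12k(u,u),\qquad \tau|_{t=0}=0.\tag{16}$$

Since $k=h-\tau Y$, this is a linear ordinary differential equation for $\tau$ along $u$. The product rule gives

$$
\begin{aligned}
\mathcal L_1(\tau Y,\tau Z)&=O\!\left(|\tau|+|\nabla\tau|+|\nabla^2\tau|\right),\\
\mathcal L_2(\tau Y,\tau Z)&=-2\epsilon^{-1}\Phi_{ss}\,u(\tau)+O\!\left(|\tau|+|\nabla\tau|+|\nabla^2\tau|\right).
\end{aligned}
$$

By (16), the singular term here cancels the singular term of $\mathcal L_2(k,\eta)$. Consequently,

$$\|\Box_*k\|+\|\Box_*\eta-\epsilon^{-2}\eta\|\le C\left(E[k,\eta]+\|\tau\|_2+\|f\|\right).\tag{17}$$

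Put

$$e(t)=\sup_{t'\le t}E[k,\eta],\qquad I(t)=\int_0^t\left(e+\|\tau\|_2+\|f\|\right)dt'.$$

The energy estimates for the wave and Klein–Gordon operators use only a $C^1$ bound on $g_*$, and they are uniform in the mass. With (17) they give $e\le C(e(0)+I)$.

Now apply Lemma 2 with $q=-\frac12k(u,u)$. Since $\Box_*q=-\frac12(\Box_*k)(u,u)+O(|k|+|\nabla k|)$, Eq. (17) gives $\|\tau\|_2\le C(e+I)$. Gronwall's inequality then yields

$$e+\|\tau\|_2\le C\left(e(0)+\int_0^t\|f\|\,dt'\right).$$

At $t=0$ we have $\tau=0$ and $|\nabla\tau|\le C|h|$, so $e(0)\le CE[h,\chi](0)$. The lemma follows from $h=k+\tau Y$. ∎

### C. Results

#### 1. Convergence to the dust spacetime

**Theorem 1.** *Take shell data, a regular dust development $(\mathcal M,g_0)$ of their limit, and a compact set $\mathcal K\subset J^+(\Sigma_0)$. For all sufficiently small $\epsilon$, the solution $(g,\phi)$ of (1) with these data exists on $\mathcal K$ in the gauge $W=0$. For any $j$ and $\ell$, a sufficiently long truncation of (9) approximates it to $O(\epsilon^\ell)$ in $C^j(\mathcal K)$. In particular, on $\mathcal K$,*

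$$g=g_0+O(\epsilon^2),\qquad \nabla g=O(\epsilon),\qquad \phi=\epsilon B\cos(\theta_0/\epsilon+\delta)+O(\epsilon^2).\tag{18}$$

*On compact subsets of $\mathcal K\setminus\mathcal T$, for all $j$ and $\ell$,*

$$\|g^J-g_0\|_{C^j}\le C_j\,a_2,\qquad \|\phi\|_{C^j}\le C_{j,\ell}\,a_2^{\ell}.\tag{19}$$

*Proof.* For each $\epsilon$, the system (5) is a quasilinear wave system with a unique local smooth solution. Write this solution as $(g_*+h,\phi_*+\chi)$. Fix $m\ge4$ and define

$$E_m=\sum_{j\le m}\epsilon^j\,E[\nabla^jh,\nabla^j\chi].$$

Suppose that $E_m\le\epsilon^\ell$ on some time interval, with $\ell\ge m+2$. By Sobolev embedding, the derivatives of $(h,\chi)$ up to order $m-1$ are $O(\epsilon^{\ell-m})$ pointwise. In particular, $g$ is close to $g_0$ in $C^1$.

*Nonlinear terms.* The pair $(h,\chi)$ satisfies $\mathcal L(h,\chi)=f$. Here $f$ consists of the residual, the terms $(g^{ab}-g_*^{ab})\nabla_a\nabla_b(h,\chi)$, and terms at least quadratic in $(h,\nabla h,\chi,\nabla\chi)$.

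All coefficients and their derivatives are bounded by fixed powers of $1/\epsilon$. Apply at most $m$ derivatives to the nonlinear terms, and set aside the terms containing $m+2$ derivatives of $(h,\chi)$. In each remaining product, at most one factor has order above $m-1$. These products are therefore $O(\epsilon^{2\ell-\nu})$ in $L^2$, for an exponent $\nu\ge2$ that depends only on $m$.

Enlarging $\nu$ if necessary, we also have $E_m(0)\le C\epsilon^{N-\nu}$. This follows by using the equations to eliminate higher time derivatives.

*Low-order estimate.* Lemma 4 gives

$$\|h\|\le C\left(\epsilon^{N-1}+\epsilon^{2\ell-\nu}\right).\tag{20}$$

*High-order estimate.* Keep $g^{ab}\nabla_a\nabla_b$ as the principal part, which absorbs the terms set aside above. Apply $\epsilon^j\nabla^j$ for $j\le m$.

By (14), each derivative that falls on a coefficient in (15) costs at most one factor $1/\epsilon$. Commutators with $\Box_*$ involve $\nabla^ig_*=O(\epsilon^{1-i})$ for $i\ge1$. All these terms are bounded by $CE_m$, with the exception of the singular term. For that term,

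$$\left\|\epsilon^j\nabla^j\left(\epsilon^{-1}\Phi_{ss}h(u,u)\right)\right\|\le C\epsilon^{-1}\|h\|+C\sum_{1\le i\le j}\epsilon^{i-1}\|\nabla^ih\|\le C\epsilon^{-1}\|h\|+CE_m.$$

The energy estimate now reads

$$E_m(t)\le CE_m(0)+C\int_0^t\left(E_m+\epsilon^{-1}\|h\|+\epsilon^N+\epsilon^{2\ell-\nu}\right)dt'.$$

Inserting (20) and using Gronwall's inequality, we obtain

$$E_m\le C\left(\epsilon^{N-\nu}+\epsilon^{2\ell-\nu-1}\right).$$

Choose $\ell\ge\nu+2$ and $N\ge\ell+\nu+1$. Then $E_m\le C\epsilon^{\ell+1}$, which improves the assumed bound for small $\epsilon$. By the standard continuation criterion, the solution exists on all of $\mathcal N$ and satisfies $E_m\le\epsilon^\ell$.

The solution does not depend on the truncation, and $m$ and $\ell$ can be arbitrarily large. This proves the expansion. Lemma 3 then gives (18). It also gives (19), since $H$ and $\Phi$ vanish outside $\mathcal T$.

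*Return to the Einstein equations.* For small $\epsilon$, the $g$-causal past of $\mathcal K$ in $\mathcal N$ lies in $[0,T]\times\operatorname{int}\Omega$. Otherwise, a limit of such causal curves would be a past-directed $g_0$-causal curve from $\mathcal K$ to $[0,T]\times\partial\Omega$. That contradicts the choice of $\Omega$.

On this causal past we have $F=0$, and the data satisfy the constraints and $W=0$. By Sec. II A, the solution satisfies (1). ∎

#### 2. The waveform at small coupling

Consider a freely falling detector with a parallel-transported tetrad. Suppose that a compact segment of its dust-spacetime worldline lies in the interior of $\mathcal K\setminus\mathcal T$. Use the same initial position and velocity in both spacetimes, with initial tetrads that agree up to $O(a_2)$.

Geodesics, parallel transport and curvature depend smoothly on the metric. Equation (19) therefore gives, uniformly in proper time,

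$$\Psi_4^{f(R)}=\Psi_4^{\rm dust}+O(a_2).\tag{21}$$

Let $\Psi_4^{\rm vac}$ be the signal of the same binary without a shell. In any norm $|\cdot|_{\rm det}$ bounded by a multiple of the supremum norm on the observation interval,

$$\left|\Psi_4^{f(R)}-\Psi_4^{\rm vac}\right|_{\rm det}=\left|\Psi_4^{\rm dust}-\Psi_4^{\rm vac}\right|_{\rm det}+O(a_2).\tag{22}$$

Thus, if a dust shell is detectable in GR, the scalaron shell with the same density is detectable for every sufficiently small $a_2$.

The limit spacetime is never the vacuum binary when $B\not\equiv0$. Its Einstein tensor is $8\pi\rho\,u\otimes u\ne0$. For the puncture data of Lemma 1, the difference is also visible from outside, since the ADM mass is larger by $\delta M>0$.

Equation (21) also shows that the leading effect on the waveform measures the shell and carries no information on $a_2$. By (19), scalar radiation outside the shell is smaller than every power of $a_2$.

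#### 3. Difference between $f(R)$ theory and a free massive field

The free field considered in [1] is massless. A closer competitor is a free field with the same mass as the scalaron. Theorem 1 applies to both, so their exterior waveforms agree up to $O(a_2)$. We now identify the difference at that order.

**Theorem 2.** *Let $g$ be the metric of Theorem 1 for a potential (3), and let $g^{\rm free}$ be the metric for $U=\phi^2/2$. Take shell data of the same type and with the same limit. Then $\epsilon^{-2}(g-g^{\rm free})$ converges uniformly on $\mathcal K$ to a smooth tensor $h$. In the interior of $\mathcal K$, the linearized Einstein tensor of $h$ on the background $g_0$ satisfies*

$$\delta G[h](e,e)=8\pi\left(\tfrac38c_3-\tfrac5{12}c_2^2\right)\rho^2\tag{23}$$

*for every unit vector $e$ orthogonal to $u$.*

*Proof.* The profiles $\Phi_0$ and $H_0$ do not depend on $U$, and the two fast phases $s$ differ by $O(\epsilon)$. Hence $\epsilon^{-2}(g-g^{\rm free})$ is bounded in $C^1$ and converges uniformly to $h=\bar g_2-\bar g_2^{\rm free}$. Its first derivatives converge weakly. Moreover, $g-g^{\rm free}=O(\epsilon)$ in $C^2$.

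The Einstein tensor is the sum of a divergence of terms linear in $\partial g$ and of terms quadratic in $\partial g$. Both metrics converge to $g_0$ in $C^1$. It follows that

$$\epsilon^{-2}\left(G[g]-G[g^{\rm free}]\right)\to\delta G[h]$$

as distributions. It remains to find the weak limit of $\epsilon^{-2}(T-T^{\rm free})(e,e)$, with $e$ extended to a smooth local field.

Let $L=-\frac12g^{ab}\partial_a\phi\,\partial_b\phi-V$. The scalar equation gives $L=-\frac14\Box_g\phi^2+\frac12\phi V'-V$. Therefore

$$\frac{T(e,e)}{\epsilon^2}=\frac{e(\phi)^2}{\epsilon^2}+\frac{g(e,e)-1}{\epsilon^2}\,L-\frac14\Box_g\frac{\phi^2}{\epsilon^2}+\frac{\frac12\phi V'-V}{\epsilon^2}.\tag{24}$$

Since $d\theta\ne0$, every nonzero harmonic in $s$ is weakly $O(\epsilon^\ell)$ for all $\ell$. We can thus replace each expansion by its mean. The first three terms of (24) cancel between the two models in the limit:

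- Because $e(\theta)=O(\epsilon^2)$, the first term is $e(\Phi_0)^2+O(\epsilon)$, with the derivative taken at fixed $s$.
- We have $L=L_0+O(\epsilon)$, where $L_0=-\rho\cos2s$ has zero mean. The second term tends weakly to $\langle H_0(e,e)L_0\rangle$.
- Tested against a function $\zeta$, the third term is $-\frac14\int\epsilon^{-2}\phi^2\,\nabla_a\nabla_b(\zeta g^{ab})$. Both factors are bounded, and each differs between the models by $O(\epsilon)$.

The last term of (24) vanishes for the free field. For a general $U$ it equals

$$\frac{c_2}{6\epsilon}\Phi^3+\frac{c_3}{4}\Phi^4+O(\epsilon).$$

Since $\langle X^3\rangle=0$, its weak limit is, by (10),

$$\frac{c_2}{2}\langle\Phi_0^2\Lambda_0\rangle+\frac{c_3}{4}\langle\Phi_0^4\rangle=\left(-\frac{5}{48}c_2^2+\frac{3}{32}c_3\right)B^4.$$

Substituting $B^4=4\rho^2$ proves (23). ∎

For the quadratic theory, $\frac38c_3-\frac5{12}c_2^2=-\kappa^2/2$. Multiplying by $\epsilon^2=6a_2$, we find that the scalaron has the additional isotropic pressure

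$$p=-16\pi a_2\rho^2.\tag{25}$$

This agrees with the value obtained by averaging a homogeneous oscillation, as in [10].

A change of coordinates, or of the dust data, produces only $\delta G_{ab}=8\pi\,\delta(\rho u_au_b)$, whose $(e,e)$ component vanishes. Neither can remove $h$ where $\rho>0$. The order $a_2$ is therefore sharp for the Einstein-frame metrics.

Inside the shell, the physical metrics differ much more. Equations (2) and (18) give

$$R^J=\frac{3\kappa B}{\epsilon}\cos\left(\frac{\theta_0}{\epsilon}+\delta\right)+O(1).\tag{26}$$

The amplitude is $4\sqrt{\pi\rho/a_2}$, and the angular frequency in the dust frame is $(6a_2)^{-1/2}$. For dust, and for a minimally coupled free field, the physical Ricci scalar stays bounded as $\epsilon\to0$. A curvature measurement inside the shell that resolves this frequency therefore separates $f(R)$ theory from both models and determines $a_2$.

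## V. Discussion

Reference [1] found numerically that a scalaron shell alters a merger when $a_2$ is of order $M^2$. We have treated the regime of arbitrarily small $a_2$ with proofs, for binaries of any mass ratio and spin. The gravitational effect of the shell has a nonzero limit, given by GR with dust. The scale $10^{11}\,\mathrm{m}^2$ is thus not a threshold for the effect of a shell of fixed energy. It is the dependence of the exterior waveform on $a_2$ that disappears, at least as fast as $a_2$ itself.

Theorem 1 complements the convergence theorem of [9]. It shows that, when the scalaron keeps a finite energy, vacuum $f(R)$ theory does not converge to vacuum GR. It also answers the problem of [14] for the single-stream data (6), with no symmetry or smallness assumption.

The results have four limitations.

- The shell must be present initially, as in [1]. Data with $\phi=\Pi=0$ evolve exactly as in GR.
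- The region $\mathcal K$ is compact and must lie in a regular dust development. Whether it can contain a whole merger is a question about GR with dust. As an estimate only, the free-fall time $\frac\pi2(r_0^3/2M)^{1/2}$ is about $1500M$ for the radius $r_0=120M$ used in [1], and it is longer for larger shells. We prove nothing after caustics form, where a kinetic description is expected.
- The constants depend on the dust spacetime and on $\mathcal K$, and we have not evaluated them.
- We have not computed the dust waveform in (22) or a signal-to-noise ratio, and we claim no new observational bound on $a_2$.

For a given binary and shell, Eq. (21) reduces the remaining computation to a single evolution of GR with dust. That evolution gives the waveform for all sufficiently small $a_2$, with no need to resolve the scalaron oscillation.
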